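\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Dh}{D_{\mathrm h}}
\newcommand{\Dv}{D_{\mathrm v}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short elementary proof of the bilinear Bogolyubov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowers and Mili\'cevi\'c proved that five directional difference
operations turn any dense subset of $\F_p^n\times\F_p^n$ into a set
containing a bilinear variety of bounded codimension. We give a short
self-contained proof. It has no iteration, and it does not use the
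Balog--Szemer\'edi--Gowers theorem, Pl\"unnecke's inequality or Sanders's
theorem. It gives a better bound than the original proof and needs only
four operations, which is the least possible number.
\end{abstract}

\section{Introduction}

Let $p$ be prime, $G=\F_p^n$ and $N=|G|$. For $A\subseteq G^2$ put
\[
\Dh A=\{(x-x',y):(x,y),(x',y)\in A\},\qquad
\Dv A=\{(x,y-y'):(x,y),(x,y')\in A\}.
\]
A \emph{bilinear variety} is a set
\begin{equation}\label{eq:variety}
\{(x,y)\in U\times V:\ (L_1x)\cdot y=\dots=(L_kx)\cdot y=0\},
\end{equation}
where $U,V\le G$ are subspaces and $L_1,\dots,L_k\colon G\to G$ are linear.
Its \emph{codimension} is the largest of $\codim U$, $\codim V$ and $k$.

\paragraph{Known results.}
Let $A$ have density $c>0$. The main theorem of Gowers and
Mili\'cevi\'c~\cite{GM} says that $A^{(3)}=\Dv\Dv\Dh\Dh\Dv A$ contains a
bilinear variety of codimension at most $p^{\exp(\log^{O(1)}c^{-1})}$.
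Independently, Bienvenu and L\^e~\cite{BL} proved a version with six
operations and one more exponential in the bound. With still more
operations the codimension is polylogarithmic. Hosseini and
Lovett~\cite{HL} obtained $O_p(\log^{80}c^{-1})$ with nine operations.
Mili\'cevi\'c~\cite{M1} obtained a polylogarithmic bound with seven, in all
finite abelian groups. For $p=2$, the recent preprint
\cite[Theorem~5.3]{Sch} gives $O(\log^8c^{-1})$ with fifteen.

The proofs in \cite{GM,BL,HL,M1} find the maps $L_i$ one at a time, by
repeatedly applying the inverse theorem for approximate homomorphisms. That
theorem combines the Balog--Szemer\'edi--Gowers theorem with Freiman's
theorem, used with Sanders's bounds~\cite{San}. This produces structure on
a dense set of rows, and a further argument is needed to reach a whole
variety. Mili\'cevi\'c~\cite{M2} avoided Freiman's theorem in the special
case where all rows and columns of $A$ are already subspaces.

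\paragraph{What is new.}
We prove the following from scratch.

\begin{theorem}\label{thm:main}
If $A\subseteq G^2$ has density $c>0$, then $\Dv\Dh\Dh\Dv A$ contains a
bilinear variety \eqref{eq:variety} with
\[
\codim U\le 2c^{-2},\qquad \codim V,\ k\le\exp\bigl(O(c^{-33})\bigr).
\]
The implied constant is absolute.
\end{theorem}

This contains the theorem of~\cite{GM}. Indeed, every nonempty column of
$\Dv\Dh\Dh\Dv A$ contains $0$, so this set is a subset of $A^{(3)}$, and
our bound is at most $p^{\exp(33\log c^{-1}+O(1))}$.

The whole proof is in Sections~\ref{sec:lemmas}--\ref{sec:proof}. It takes
for granted only Fourier inversion, Parseval's identity, the
Cauchy--Schwarz inequality and linear algebra. The new step is a colouring
argument, Steps 1 and 2 of Proposition~\ref{prop:main}, which finds the
approximate subgroups behind all the $L_i$ at once. The proposition holds at
\emph{every} point, so no passage from a dense set of rows to a whole
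variety is needed.

Section~\ref{sec:extra} is not needed for Theorem~\ref{thm:main}. It shows
that three operations do not suffice, and that quoting two classical
theorems makes the bound polynomial in $1/c$. We do not recover the
polylogarithmic bounds known for longer sequences of operations.

\paragraph{Sources of ideas.}
Lemma~\ref{lem:compact} is the standard proof that Hilbert--Schmidt
operators are compact. Lemma~\ref{lem:ruzsa} is Ruzsa's covering
argument~\cite{Ru}. Finding almost-periods by pigeonholing approximations
is in the spirit of Croot and Sisask~\cite{CS}. Section~\ref{sec:proof}
uses Bogolyubov's argument~\cite{Bo} and, up to normalisation, the
directional convolutions of~\cite{GM}. Approximation theorems for such
convolutions, proved by way of Freiman-type theorems, appear
in~\cite{GM2,GM3}.

\section{Two lemmas}\label{sec:lemmas}

Let $\pi(x,s)=x$, and write $mS$ for the $m$-fold sumset of $S$. We give
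each point of $G^2$ mass $1/N$, so that the graph of a map $G\to G$ has
mass $1$. Thus, for real functions on $G^2$,
\[
\int F=\frac1N\sum_{z\in G^2}F(z),\qquad
\ip{F}{F'}=\int FF',\qquad
F*F'(z)=\int F(v)F'(z-v)\,dv.
\]
Put $\|F\|^2=\ip FF$, $\tilde F(z)=F(-z)$ and $\tau_wF(z)=F(z+w)$.

A \emph{weight} is a function $\lambda\colon G^2\to[0,\infty)$ with
$\sum_s\lambda(x,s)\le1$ for every $x$. Translates, reflections and
convolutions of weights are weights. Every weight satisfies
\begin{equation}\label{eq:weight}
\lambda\le1,\qquad \|\lambda\|^2\le\int\lambda\le1,\qquad
\int_C\lambda\le\frac{|\pi(C)|}{N}\quad\text{for all }C\subseteq G^2.
\end{equation}

\begin{lemma}\label{lem:compact}
Let $\lambda,\mu$ be weights and $0<\eta\le1$. The functions $h$ with
$0\le h\le\lambda$ can be coloured with at most $(6/\eta)^{8/\eta^2}$
colours so that $\|h*\mu-h'*\mu\|\le\eta$ whenever $h$ and $h'$ have the
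same colour.
\end{lemma}

\begin{proof}
The operator $Tu=(u\sqrt\lambda)*\mu$ has matrix entries
$N^{-1}\sqrt{\lambda(v)}\,\mu(z-v)$, whose squares sum to
$\|\mu\|^2\int\lambda\le1$. So $T^*T$ has an orthonormal eigenbasis $(e_j)$
with eigenvalues $\theta_j\ge0$ and $\sum_j\theta_j\le1$.

Write $h=u\sqrt\lambda$ with $0\le u\le\sqrt\lambda$, so that $\|u\|\le1$.
Colour $h$ by the integers $\lfloor2\ip{u}{e_j}/\eta\rfloor$ for those $j$
with $\theta_j>\eta^2/8$. There are at most $8/\eta^2$ such $j$, and each
integer takes at most $6/\eta$ values. If $h,h'$ have the same colour, then
\[
\|h*\mu-h'*\mu\|^2=\sum_j\theta_j\ip{u-u'}{e_j}^2
\le\frac{\eta^2}{4}\sum_j\theta_j+\frac{\eta^2}{8}\|u-u'\|^2\le\eta^2.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ruzsa}
Let $S=-S\subseteq G^2$ be nonempty, with $|4S|\le K|\pi(S)|$. Then there
is a linear map $L\colon G\to G$ such that $(x,s)\mapsto s-Lx$ sends
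$H=\spn S$ into a subspace of dimension at most $2K$.
\end{lemma}

\begin{proof}
Take a maximal $X\subseteq3S$ such that the sets $t+S$, $t\in X$, are
disjoint. They lie in $4S$, so $|X|\le K$. By maximality
$3S\subseteq X+2S$. Hence $mS\subseteq\spn X+2S$ for all $m\ge2$, and so
$H=\spn X+2S$. Thus $|H|\le p^K|4S|\le p^KK|\pi(H)|$, and the kernel of
$\pi|_H$ has dimension at most $K+\log_pK\le2K$. Choose a linear map $L$
with $(x,Lx)\in H$ for all $x\in\pi(H)$. If $(x,s)\in H$, then $(0,s-Lx)$
lies in that kernel.
\end{proof}

\section{Large values of a fourfold convolution}

\begin{proposition}\label{prop:main}
Let $\mu$ be a weight, $\nu=\mu*\mu*\tilde\mu*\tilde\mu$ and
$0<\delta\le1/2$. There are linear maps $L_1,\dots,L_k\colon G\to G$ and a
subspace $R\le G$, with
$k,\dim R\le\exp(O(\delta^{-4}\log\delta^{-1}))$, such that
\[
\nu(x,s)\ge2\delta\quad\Longrightarrow\quad
s\in L_ix+R\ \text{ for some }i.
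\]
\end{proposition}

The idea is to attach to each point $w$ where $\mu*\mu*\tilde\mu$ is large
a function $F_w$ such that both $F_w$ and $\tau_wF_w$ are among the
convolutions in Lemma~\ref{lem:compact}. Up to a small error there are only
boundedly many such pairs. Two points with the same pair differ by an
almost-period of $F_w$.

\begin{proof}
Put $\sigma=\mu*\tilde\mu$ and $\rho=\sigma*\mu$, which are weights. Let
$Q=\{w:\rho(w)\ge\delta\}$ and $\eta=\delta^2/8$.

\medskip\noindent\emph{Step 1: colouring $Q$.}
For $w\in Q$ define the weights
\[
h_w(v)=\sigma(v)\mu(w-v),\qquad F_w=h_w*\mu.
\]
By \eqref{eq:weight} and two applications of Cauchy--Schwarz,
\begin{equation}\label{eq:large}
\|F_w\|\ge\ip{F_w}{\mu}=\ip{h_w}{\sigma}
=\int\sigma(v)^2\mu(w-v)\,dv\ge\rho(w)^2\ge\delta^2.
\end{equation}
Since $\mu,\sigma\le1$, we have both
\[
0\le h_w\le\sigma\qquad\text{and}\qquad0\le\tau_wh_w\le\tilde\mu.
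\]
Apply Lemma~\ref{lem:compact} with $\lambda=\sigma$ and with
$\lambda=\tilde\mu$, and colour $w$ by the pair of colours of $h_w$ and
$\tau_wh_w$. This uses at most $M=(6/\eta)^{16/\eta^2}$ colours. If $w,w'$
have the same colour, then
\begin{equation}\label{eq:close}
\|F_w-F_{w'}\|\le\eta,\qquad\|\tau_wF_w-\tau_{w'}F_{w'}\|\le\eta.
\end{equation}

\medskip\noindent\emph{Step 2: each colour class $C$ lies in a set $w_0+S$
with $S=-S$ and $|4S|\le2\delta^{-4}N$.}
Fix $w_0\in C$. Put $F=F_{w_0}$ and
\[
S=\{z:\|\tau_zF-F\|\le2\eta\}.
\]
Clearly $S=-S$. For $w\in C$, \eqref{eq:close} gives
\[
\|\tau_wF-\tau_{w_0}F\|
\le\|\tau_wF-\tau_wF_w\|+\|\tau_wF_w-\tau_{w_0}F\|\le2\eta,
\]
so $C\subseteq w_0+S$. If $z\in4S$, then $\|\tau_zF-F\|\le8\eta$, so by
\eqref{eq:large}
\[
\ip{\tau_zF}{F}=\|F\|^2-\tfrac12\|\tau_zF-F\|^2
\ge\delta^4-32\eta^2=\delta^4/2.
\]
The numbers $\ip{\tau_zF}{F}$, $z\in G^2$, are nonnegative and have sum
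$N(\int F)^2\le N$. Hence $|4S|\le2\delta^{-4}N$.

\medskip\noindent\emph{Step 3: at most one linear map for each colour.}
Put $\gamma=\delta/M$, and for each class $C$ let
\[
Z_C=\Bigl\{z:\int_C\mu(w-z)\,dw\ge\gamma\Bigr\}.
\]
Every $z$ with $\nu(z)\ge2\delta$ lies in some $Z_C$, because
\begin{equation}\label{eq:split}
\nu(z)=\int\rho(w)\mu(w-z)\,dw\le\delta+\int_Q\mu(w-z)\,dw.
\end{equation}

Fix a class $C$ with $Z_C\ne\emptyset$, take $w_0$ and $S$ from Step 2, and
let $H=\spn S$. By \eqref{eq:weight},
$|\pi(S)|\ge|\pi(C)|\ge\gamma N$. So Lemma~\ref{lem:ruzsa} applies with
$K=2\delta^{-4}/\gamma$ and gives a linear map $L_C$. For each $z\in Z_C$,
the integral of $\mu$ over the coset $w_0-z+H$ is at least $\gamma$. As
$\int\mu\le1$, the set $Z_C$ meets at most $1/\gamma$ cosets of $H$.
Therefore $(x,s)\mapsto s-L_Cx$ sends $Z_C$ into a subspace $R_C$ of
dimension at most $2K+1/\gamma\le5M\delta^{-5}$.

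Let the $L_i$ be these maps $L_C$, and let $R=\sum_CR_C$. Then $k\le M$ and
$\dim R\le5M^2\delta^{-5}$, where
$M=\exp(O(\delta^{-4}\log\delta^{-1}))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\omega=e^{2\pi i/p}$, and for a function $a$ on $G$ let
$\hat a(r)=\E_xa(x)\omega^{-r\cdot x}$. Put $A_x=\{y:(x,y)\in A\}$ and
$\alpha(x)=|A_x|/N$. Define
\[
f(x,y)=\frac{|A_x\cap(A_x+y)|}{|A_x|},\qquad
\mu(x,s)=\frac{|\widehat{1_{A_x}}(s)|^2}{\alpha(x)},
\]
both being $0$ if $A_x$ is empty. Then $f\ge0$ is supported on $\Dv A$, and
$f(x,y)=\sum_s\mu(x,s)\omega^{\pm s\cdot y}$ for either sign. By Parseval
$\mu$ is a weight, and $\mu(x,0)=\alpha(x)$. With
$\nu=\mu*\mu*\tilde\mu*\tilde\mu$, the function
\[
g(x,y)=\E_{x_1+x_2-x_3-x_4=x}\ \prod_{j=1}^4f(x_j,y)
=\sum_s\nu(x,s)\omega^{s\cdot y}
\]
is nonnegative and supported on $\Dh\Dh\Dv A$.

Let $\Gamma=\{r:|\hat\alpha(r)|^2\ge c^3/2\}$ and $U=\Gamma^\perp$. Since
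$\sum_r|\hat\alpha(r)|^2=\E_x\alpha(x)^2\le c$, we have
$\codim U\le|\Gamma|\le2c^{-2}$. Also $\hat\alpha(0)=c$, so $0\in\Gamma$.
In the convolution defining $\nu(x,0)$, keep only the terms in which all
four second coordinates are $0$. For $x\in U$ this gives
\begin{equation}\label{eq:zero}
\nu(x,0)\ge\E_{x_1+x_2-x_3-x_4=x}\ \prod_{j=1}^4\alpha(x_j)
=\sum_r|\hat\alpha(r)|^4\omega^{r\cdot x}
\ge c^4-\frac{c^3}{2}\cdot c=\frac{c^4}{2}.
\end{equation}

Apply Proposition~\ref{prop:main} with $\delta=c^8/16$, and put
$V=R^\perp$. Then $k$ and $\codim V$ are at most $\exp(O(c^{-33}))$. Let
$(x,y)$ be any point of the resulting variety \eqref{eq:variety}. Every $s$
with $\nu(x,s)\ge2\delta$ lies in some $L_ix+R$, and so has $s\cdot y=0$.
Using \eqref{eq:zero} and $\sum_s\nu(x,s)\le1$, we get
\[
\E_{y'}g(x,y'+y)g(x,y')=\sum_s\nu(x,s)^2\omega^{s\cdot y}
\ge\nu(x,0)^2-\sum_{s:\,s\cdot y\ne0}\nu(x,s)^2
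\ge\frac{c^8}{4}-2\delta>0.
\]
So for some $y'$ both $(x,y'+y)$ and $(x,y')$ lie in $\Dh\Dh\Dv A$. That
is, $(x,y)\in\Dv\Dh\Dh\Dv A$. \qed

\section{Two complements}\label{sec:extra}

\begin{proposition}
For $p=2$, no sequence of at most three operations yields a bilinear
variety whose codimension is bounded in terms of $c$ alone.
\end{proposition}

\begin{proof}
We use the standard finite-field form of Ruzsa's niveau sets
(see~\cite{Gr}). By symmetry, assume that $\Dh$ occurs at most once. Let
$X\subseteq\F_2^n$ consist of the vectors with fewer than $(n-\sqrt n)/2$
ones. By the central limit theorem, $A=X\times G$ has density at least
$1/10$ for large $n$. The operations take $A$ to a subset of
$(X+X)\times G$. If this contains \eqref{eq:variety}, then it contains
$U\times\{0\}$, so every vector of $U$ has fewer than $n-\sqrt n$ ones. But
$U$ projects bijectively onto some $\dim U$ coordinates, so it contains a
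vector with at least $\dim U$ ones. Hence $\codim U>\sqrt n$.
\end{proof}

\begin{proposition}
Theorem~\ref{thm:main} holds with $\codim V,\ k\le(2/c)^{O(1)}$.
\end{proposition}

\begin{proof}
The Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa
inequality \cite[Sections 2.5 and 6.5]{TV} give the following. If $K\ge2$
and a finite set $Y$ in an abelian group has at least $|Y|^3/K$ solutions
to $y_1+y_2=y_3+y_4$, then some $C\subseteq Y$ has $|C|\ge K^{-O(1)}|Y|$
and $|4C-4C|\le K^{O(1)}|Y|$. We use this in place of Steps 1 and 2 of
Proposition~\ref{prop:main}.

We have $|Q|\le N/\delta$. If $Y\subseteq Q$ and $|Y|\ge\delta N/2$, then
\[
(\delta^2/2)^2\le\ip{1_Y}{\rho}^2=\ip{1_Y*\tilde\mu}{\sigma}^2
\le\|1_Y*\tilde\mu\|^2=\ip{1_Y*1_{-Y}}{\sigma}\le\|1_Y*1_{-Y}\|.
\]
So the number of solutions in $Y$, which is $N^3\|1_Y*1_{-Y}\|^2$, is at
least $\delta^{11}|Y|^3/16$. Hence some $C\subseteq Y$ with
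$|C|\ge\delta^{O(1)}N$ lies in a translate of the symmetric set $S=C-C$,
and $|4S|\le\delta^{-O(1)}N$.

Remove such sets $C$ from $Q$ until fewer than $\delta N/2$ points remain.
This produces at most $M=\delta^{-O(1)}$ classes. The remaining points
contribute at most $\delta/2$ to \eqref{eq:split}, so Step 3 applies with
$\gamma=\delta/(2M)$ and gives $k,\dim R\le\delta^{-O(1)}$.
Section~\ref{sec:proof} is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} P.-Y. Bienvenu and T. H. L\^e,
\emph{A bilinear Bogolyubov theorem},
European J. Combin. 77 (2019); arXiv:1711.05349.

\bibitem{Bo} N. N. Bogolyubov,
\emph{Sur quelques propri\'et\'es arithm\'etiques des presque-p\'eriodes},
Ann. Chaire Phys. Math. Kiev 4 (1939), 185--205.

\bibitem{CS} E. Croot and O. Sisask,
\emph{A probabilistic technique for finding almost-periods of convolutions},
Geom. Funct. Anal. 20 (2010), 1367--1396.

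\bibitem{GM} W. T. Gowers and L. Mili\'cevi\'c,
\emph{A bilinear version of Bogolyubov's theorem},
Proc. Amer. Math. Soc. 148 (2020), 4695--4704; arXiv:1712.00248.

\bibitem{GM2} W. T. Gowers and L. Mili\'cevi\'c,
\emph{A quantitative inverse theorem for the $U^4$ norm over finite fields},
arXiv:1712.00241.

\bibitem{GM3} W. T. Gowers and L. Mili\'cevi\'c,
\emph{An inverse theorem for Freiman multi-homomorphisms},
arXiv:2002.11667.

\bibitem{Gr} B. Green,
\emph{Finite field models in additive combinatorics},
Surveys in Combinatorics 2005, Cambridge University Press, 1--27.

\bibitem{HL} K. Hosseini and S. Lovett,
\emph{A bilinear Bogolyubov--Ruzsa lemma with polylogarithmic bounds},
Discrete Analysis 2019:10.

\bibitem{M1} L. Mili\'cevi\'c,
\emph{A bilinear Bogolyubov argument in abelian groups},
Discrete Analysis 2024:20.

\bibitem{M2} L. Mili\'cevi\'c,
\emph{A note on transverse sets and bilinear varieties},
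arXiv:2308.15175.

\bibitem{Ru} I. Z. Ruzsa,
\emph{An analog of Freiman's theorem in groups},
Ast\'erisque 258 (1999), 323--326.

\bibitem{San} T. Sanders,
\emph{On the Bogolyubov--Ruzsa lemma},
Anal. PDE 5 (2012), 627--655.

\bibitem{TV} T. Tao and V. Vu,
\emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{Sch} \emph{The last Schoen theorem},
preprint (2026), arXiv:2612.02101.

\end{thebibliography}

\end{document}
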